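\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Higher stacks as diagrams:\\ big sites, hypercompletion, and fewer axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}
\newtheorem{KOR}[SATZ]{Corollary}
\theoremstyle{definition}
\newtheorem{PAR}[SATZ]{}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\WE}{\mathcal{W}^{E}}
\newcommand{\bs}{\backslash}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{inj}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\sPre}{sPre}
\DeclareMathOperator{\SH}{SH}
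\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\maketitle

\section*{Abstract}

H\"ormann proved that the smallest localizer on the category of diagrams in a small site with finite limits consists of the \v{C}ech weak equivalences. We prove this for sites of any size and with no assumption on finite limits. We also need far fewer axioms: 2-out-of-3, the axiom on final objects, the absolute form of Quillen's Theorem~A, and the condition that covers be weak equivalences. If covers are replaced by locally cofiltered diagrams, the same axioms describe hypercomplete $\infty$-stacks. This answers two questions of H\"ormann.

\tableofcontents

\section{Introduction}

\begin{PAR}
Grothendieck's basic localizers are classes of functors obeying a few formal rules, chiefly a relative form of Quillen's Theorem~A (see \cite{Mal05}). Cisinski showed that the smallest one consists of the functors whose nerve is a weak equivalence \cite{Cis04}. He also showed that this remains true for \emph{weak} basic localizers, which are only required to satisfy the absolute form of Theorem~A \cite[\S6.1]{Cis06}.

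H\"ormann \cite{Hor17} defined localizers on the category $\Cat(\cS)$ of diagrams in a site $\cS$, by four axioms (L1--L4) that are recalled in Section~\ref{SECCOMP}. His main theorem \cite[Theorem~6.9]{Hor21} says that, \emph{if $\cS$ is small and has finite limits}, the smallest localizer $\cW_\infty$ consists of the morphisms whose nerve is a \v{C}ech weak equivalence. Two problems are left open there. The first \cite[Remark~6.10]{Hor21} is to describe $\cW_\infty$ for a big site; only the trivial topology and, under further assumptions, the extensive topology are treated. The second \cite[\S1]{Hor21} is to find axioms for the localizer that corresponds to hypercomplete stacks. We solve both problems. We also remove the hypothesis on limits and extend Cisinski's stronger minimality theorem to sites.
\end{PAR}

\begin{PAR}
Fix universes $\mathbb{U}\in\mathbb{V}$. ``Small'' means $\mathbb{U}$-small. A {\bf site} is either
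\begin{enumerate}
\item[(a)] a small category $\cS$ with a Grothendieck topology, or
\item[(b)] a locally small, $\mathbb{V}$-small category $\cS$ with a Grothendieck pretopology.
\end{enumerate}
In (b), coverings are small sets of morphisms, and the only limits assumed to exist are the base changes of members of coverings.

An object $D=(I,S)$ of $\Cat(\cS)$ is a small category $I$ with a functor $S:I\to\cS$. A morphism $w:(I,S)\to(J,T)$ is a functor $\alpha:I\to J$ with a natural transformation $S\to\alpha^*T$. We write $I/j$ and $j\bs I$ for the comma categories of $\alpha$, and $[U]$ for the one-point diagram with value $U\in\cS$. For $j\in J$, restriction of $S$ to $I/j$ gives a diagram $D/j$ with a morphism $D/j\to[T(j)]$.

For $V\in\cS$ let $V\bs D$ be the category of pairs $(i,V\to S(i))$. The {\bf nerve} $N(D)$ is the simplicial presheaf $V\mapsto N(V\bs D)$, as in \cite{Hor21}. Given $D\to[U]$ and $v:V\to U$, we let $v\bs D$ be the part of $V\bs D$ that lies over $v$.
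\end{PAR}

\begin{DEF}
A class $\cW$ of morphisms of $\Cat(\cS)$ is a {\bf weak localizer} if:
\begin{enumerate}
\item[(W1)] $\cW$ contains the isomorphisms and satisfies 2-out-of-3.
\item[(W2)] $(I,S)\to[S(e)]$ is in $\cW$ whenever $e$ is a final object of $I$.
\item[(W3)] A morphism $D\to(J,T)$ is in $\cW$ if $D/j\to[T(j)]$ is in $\cW$ for all $j\in J$.
\end{enumerate}
\end{DEF}

\begin{PAR}\label{PARCOVER}
The topology enters through one further axiom. In case (a), the {\bf cover diagram} $C\to[U]$ of a covering sieve $R$ is $R$ itself, viewed as a full subcategory of $\cS/U$. In case (b), the cover diagram of a covering $\{U_a\to U\}$, generating a sieve $R$, is indexed by the non-empty tuples $(a_0,\dots,a_n)$. Its values are $U_{a_0}\times_U\dots\times_UU_{a_n}$, and its morphisms come from all maps of finite sets compatible with the labels. In both cases $v\bs C$ is cofiltered for $v\in R$ and empty otherwise.

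Call $D\to[U]$ an {\bf atlas} if the categories $v\bs D$ are \emph{locally} cofiltered, in the following sense. For every $v:V\to U$ and every diagram in $v\bs D$ indexed by a finite graph (possibly empty), the morphisms $g:V'\to V$ such that the induced diagram in $vg\bs D$ has a cone form a covering sieve. Cover diagrams are atlases. Consider the axioms:
\begin{enumerate}
\item[(C)] Every cover diagram $C\to[U]$ is in $\cW$.
\item[(H)] Every atlas $D\to[U]$ is in $\cW$.
\end{enumerate}
Let $\check\cW$ be the class of morphisms whose nerve is a \v{C}ech weak equivalence. Let $\hat\cW$ be the class of those whose nerve is a local weak equivalence, that is, a weak equivalence for the localization at all hypercovers. If $\cS$ is big, both are defined using simplicial presheaves with values in $\mathbb{V}$.
\end{PAR}

\begin{SATZ}\label{MAIN}
Let $\cS$ be any site.
\begin{enumerate}
\item $\check\cW$ is the smallest weak localizer on $\Cat(\cS)$ that satisfies (C).
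\item $\hat\cW$ is the smallest weak localizer on $\Cat(\cS)$ that satisfies (H).
\end{enumerate}
\end{SATZ}

\begin{KOR}\label{MAINKOR}
Let $\cS$ have finite limits and a pretopology, and be of any size. Then $\cW_\infty=\check\cW$, and $\hat\cW$ is the smallest localizer in H\"ormann's sense that contains all atlases. Both statements remain true if (L4) is omitted from the definition of a localizer.
\end{KOR}

The larger universe is only a convenience. By Theorem~\ref{THMBIG}, a morphism lies in $\check\cW$ or $\hat\cW$ if and only if it does so over some small subsite. This is a description of the kind asked for in \cite[Remark~6.10]{Hor21}. The same theorem identifies the localization of $\Cat(\cS)$ with the $\infty$-category of small colimits of representable (hyper)sheaves. No accessibility condition is needed, so the results apply for instance to the fpqc site of all schemes, where sheafification does not preserve smallness \cite{Wat75}.

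\begin{PAR}
The proof in \cite{Hor21} shows that a localizer is stable under push-outs and transfinite compositions of generating trivial cofibrations. It relies on the relative form of Theorem~A, which we do not have. Instead we reduce to morphisms with representable target that admit a section. We then rebuild the source from this section by attaching cells, and every stage is controlled by (W3). This is in the spirit of Chach\'olski's description of acyclic spaces \cite{Cha96}. A related result of Anel, Biedermann, Finster and Joyal says that the acyclic class generated by monomorphisms is a congruence \cite{ABFJ}; there, closure under all colimits is part of the definition.

The idea of replacing hypercovers by diagrams of the above kind, and the name atlas, are due to Macpherson \cite{Mac20}. He showed that hypersheaves take his atlases to limits, and characterized hyperdescent on spaces in this way. What is new in Theorem~\ref{MAIN}, 2.\ is that (W1--W3) generate all of $\hat\cW$ from the atlases, on sites of any size. Section~\ref{SECHYP} also borrows from the basal hypercovers of \cite{DHI04} and the semi-simplicial hypercovers of \cite[\S A.5]{SAG}. Small sheaves of sets on big sites were studied by Shulman \cite{Shu12}. Sheaves of spaces on big sites were studied under accessibility hypotheses in \cite{BH19,Bri25}.

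We do not treat big sites whose coverings are proper classes. Nor do we give a local lifting criterion for \v{C}ech weak equivalences.
\end{PAR}

\section{Diagrams and simplicial presheaves}

In this section $\cS$ is a small site. Everything proved for small sites can also be applied to a big site inside $\mathbb{V}$.

\begin{PAR}\label{PARFACTS}
Equip the category $\sPre(\cS)$ of simplicial presheaves with the injective model structure. It is simplicial and cofibrantly generated, and its cofibrations are the monomorphisms. Its weak equivalences are the sectionwise ones, which we call {\bf global}. A morphism of diagrams is a global equivalence if its nerve is one. We identify an object $X$ over $h_U$ with a simplicial presheaf $v\mapsto X(v)$ on $\cS/U$.

Let $\check\cV$ be the class of weak equivalences of the left Bousfield localization at the covering sieves $R\to h_U$. For a pretopology, localizing at the \v{C}ech nerves of coverings gives the same class. Let $\hat\cV\supseteq\check\cV$ be the class of local weak equivalences. We use the following standard facts \cite{Jar87}, \cite{DHI04}, \cite[\S\S6.2.2, 6.5.2]{HTT}, where $\cV$ is either class.
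\begin{enumerate}
\item[(F1)] $\cV$ is the class of weak equivalences of a simplicial left Bousfield localization of $\sPre(\cS)$.
\item[(F2)] $\cV$ is stable under homotopy base change, because the localization is left exact.
\item[(F3)] If $X$ is sectionwise Kan, then $X\to h_U$ is in $\hat\cV$ if and only if every map $\partial\Delta_n\to X(v)$, $n\geq0$, extends to $\Delta_n$ after restriction to the members of a covering sieve. In particular, the image of any $X\to h_U$ in $\cV$ is a covering sieve.
\item[(F4)] Restriction $\sPre(\cS)\to\sPre(\cS/U)$ preserves $\cV$.
\end{enumerate}
For $\check\cV$, (F4) holds because restriction preserves homotopy colimits and takes a covering sieve to a locally surjective monomorphism of presheaves of sets, which is a homotopy colimit of covering sieves. Note also that strict base change along a morphism of presheaves of sets is a homotopy base change.
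\end{PAR}

\begin{PAR}
A functor $F:J\to\Cat(\cS)$ has a Grothendieck construction $\int F\in\Cat(\cS)$, and $V\bs\int F=\int_j V\bs F(j)$. Thomason's theorem \cite{Tho79} therefore gives a natural global equivalence
\begin{equation}\label{eqtho}
\hocolim_j N(F(j))\simeq N\bigl(\textstyle\int F\bigr).
\end{equation}
\end{PAR}

\begin{LEMMA}\label{LEMBOUS}
Let $\mathcal{U}$ be the class of weak equivalences of any left Bousfield localization of $\sPre(\cS)$. Then $N^{-1}\mathcal{U}$ is a weak localizer. It contains a morphism $w:D\to D'$ over $(K,U)$ as soon as it contains $D/k\to D'/k$ for all $k\in K$.
\end{LEMMA}

\begin{proof}
(W1) is clear. In the situation of (W2), each $v\bs(I,S)$ has a final object. The projection $\int_kD/k\to D$ is a global equivalence, since it has a left adjoint after applying $V\bs-$. By (\ref{eqtho}), $N(w)$ is thus the homotopy colimit of the morphisms $N(D/k)\to N(D'/k)$. This proves the last assertion. Taking $D'=(K,U)$ and using (W2) gives (W3).
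\end{proof}

\begin{PAR}\label{PARE}
For $X\in\sPre(\cS)$ let $E(X)$ be the category of elements of $X$, viewed as a presheaf on $\cS\times\Delta$. We make it a diagram by sending $(V,[n],x)$ to $V$. Write $\Delta/K$ for the category of simplices of a simplicial set $K$. Restricting simplices gives a functor $V\bs E(X)\to\Delta/X(V)$, which is natural in $V$ and has a left adjoint. Composing with the last vertex map, we obtain a natural global equivalence
\[ \eta:NE(X)\to X. \]
Suppose that $j\mapsto X_j$ is a span with one injective leg, or a chain indexed by an ordinal. Its colimit is then a homotopy colimit, so by (\ref{eqtho})
\begin{equation}\label{eqcolim}
\textstyle\int_jE(X_j)\to E(\colim X_j)\quad\text{is a global equivalence.}
\end{equation}
For $D=(I,S)$ there is also a natural morphism
\[ \varepsilon:EN(D)\to D. \]
It sends a simplex $(V\to S(i_0),\ i_0\to\dots\to i_n)$ to $i_n$, together with the composite $V\to S(i_n)$.
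\end{PAR}

\section{Weak localizers on diagram categories}

In this section $\cS$ is any locally small category and $\cW$ is a weak localizer on $\Cat(\cS)$. If $\cS$ is small, we put $\WE:=E^{-1}\cW$. This class satisfies 2-out-of-3. Our goal is:

\begin{SATZ}\label{THMGLOBAL}
$\cW$ contains all global equivalences. If $\cS$ is small, then $\WE$ contains all global equivalences, $\varepsilon$ takes values in $\cW$, and $w\in\cW$ if and only if $N(w)\in\WE$.
\end{SATZ}

For $\cS=\{\cdot\}$ this is Cisinski's theorem on weak basic localizers, except that we do not assume the axiom on retractions that is part of weak saturation. For that reason we give a complete proof.

\begin{LEMMA}\label{LEMFORMAL}
\begin{enumerate}
\item Let $I'\subseteq I$ be a full subcategory. Then $(I',S|_{I'})\to(I,S)$ is in $\cW$ if $I'$ is reflective, or if $I'$ is coreflective and $S$ inverts the counit.
\item Let $F:J\to\Cat(\cS)$ and $T:J\to\cS$ be functors, and let $F(j)\to[T(j)]$ be a natural family of morphisms in $\cW$. Then $\int F\to(J,T)$ is in $\cW$.
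\end{enumerate}
\end{LEMMA}

\begin{proof}
1.\ In the reflective case, the reflector and the unit define a retraction of the inclusion. Its comma categories are the $I/i'$, which have final objects, so the retraction is in $\cW$ by (W2) and (W3). In the coreflective case, each $I'/i$ has a final object whose value maps isomorphically to $S(i)$, so (W3) applies to the inclusion itself.

2.\ $F(j)$ is a full reflective subcategory of $(\int F)/j$. Apply 1.\ and (W3).
\end{proof}

\begin{LEMMA}\label{LEMCONTR}
Let $A$ be a small category with weakly contractible nerve, and let $(A,V)$ be the constant diagram with value $V\in\cS$. Then $(A,V)\to[V]$ is in $\cW$.
\end{LEMMA}

\begin{proof}
Fix $V$ and let $\cC$ be the class of small categories $A$ for which $(A,V)\to[V]$ is in $\cW$. By (W3) and Lemma~\ref{LEMFORMAL}, we have $A\in\cC\Leftrightarrow B\in\cC$ whenever there is a functor $A\to B$ of one of the following kinds:
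\begin{itemize}
\item a functor all of whose comma categories $A/b$ are in $\cC$;
\item a split opfibration with fibers in $\cC$;
\item the inclusion of a full reflective or coreflective subcategory.
\end{itemize}
In particular, categories with an initial or a final object are in $\cC$.

\emph{Opposites.} The twisted arrow category $\Tw(A)$ is split opfibered over both $A$ and $A^\op$, and all fibers have initial objects. So $\cC$ is closed under taking opposites. We may therefore add split fibrations with fibers in $\cC$ to the list above.

\emph{Retracts.} Let $A$ be a retract of $B\in\cC$. Let $P\to\mathbb{N}$ be the Grothendieck construction of the sequence $A\to B\to A\to B\to\cdots$. The parts of $P$ over the odd numbers and over the even numbers are both reflective. The odd part is opfibered over $\mathbb{N}$ with fibers $B$, so it is in $\cC$. The even part is $A\times\mathbb{N}$, which is opfibered over $A$ with fibers $\mathbb{N}$. Hence $A\in\cC$.

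\emph{Gluing.} Let $\cC_\Delta$ be the class of simplicial sets $K$ with $\Delta/K\in\cC$. It contains all $\Delta_n$ and is closed under retracts. Let $j\mapsto K_j$ be a diagram in $\cC_\Delta$ that is either a span $K_1\hookleftarrow K_0\to K_2$ or a non-empty well-ordered chain of injections. We claim that its colimit $K$ is in $\cC_\Delta$.

The index category has an initial object, so $P:=\int_j\Delta/K_j$ is in $\cC$. The functor $P\to\Delta/K$ is a split fibration. Its fiber over a simplex $x$ is the category of pairs $(j,y)$ with $y$ a simplex of $K_j$ mapping to $x$. For a chain, this fiber has an initial object. For a span, it is a point if $x\notin K_2$. If $x\in K_2$, its part over $\{0,2\}$ is coreflective and has a final object. So all fibers are in $\cC$, and the claim follows.

\emph{Conclusion.} The horn $\Lambda_n^k$ is obtained from its vertex $k$ by attaching simplices along horns of lower dimension. By induction, all horns are in $\cC_\Delta$. Hence so is everything obtained from $\Delta_0$ by transfinitely many horn attachments. Every weakly contractible simplicial set is a retract of such an object, and so lies in $\cC_\Delta$. Finally, the last vertex functor $\Delta/N(A)\to A$ has comma categories $\Delta/N(A/a)\in\cC$, and $\Delta/N(A)\in\cC$. So $A\in\cC$.
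\end{proof}

The auxiliary category in the next proof is adapted from an argument for derivators in \cite[Lemma~4.8]{Hor21}.

\begin{LEMMA}\label{LEMCOFINAL}
Let $\alpha:I\to J$ and $T:J\to\cS$ be functors such that $(j\bs I,V)\to[V]$ is in $\cW$ for all $j\in J$ and $V\in\cS$. Then $(I,\alpha^*T)\to(J,T)$ is in $\cW$.
\end{LEMMA}

\begin{proof}
Let $Q_\alpha$ be the category of pairs $(i,\ x\to y\to\alpha(i))$ with $x,y\in J$. Morphisms are compatible triples $i\to i'$, $x\to x'$, $y'\to y$. We make it a diagram with value $T(x)$. Let $K$ be the diagram defined in the same way on arrows $x\to y$.

The projection $Q_\alpha\to K$ is a split opfibration whose fibers are the constant diagrams $(y\bs I,T(x))$. It is in $\cW$ by hypothesis and Lemma~\ref{LEMFORMAL}, 2. So is $Q_{\id_J}\to K$, because $y\bs J$ has an initial object. Hence $Q_\alpha\to Q_{\id_J}$ is in $\cW$.

The projection $Q_\alpha\to(I,\alpha^*T)$ is also a split opfibration. Its fiber over $i$ consists of the chains $x\to y\to j$, where $j=\alpha(i)$. The chains whose second arrow is the identity form a coreflective subcategory isomorphic to $J/j$, and the counit does not change $x$. By Lemma~\ref{LEMFORMAL} and (W2), this projection is in $\cW$. The same argument applies to $Q_{\id_J}\to(J,T)$. The assertion follows by 2-out-of-3.
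\end{proof}

\begin{LEMMA}\label{LEMFIBER}
Let $\cS$ be small. A morphism $X\to Y$ is in $\WE$ if, for all $V$, $n$ and $y\in Y(V)_n$, the projection $X\times_Y(h_V\times\Delta_n)\to h_V$ is in $\WE$.
\end{LEMMA}

\begin{proof}
The diagram $E(h_V)$ has a final object with value $V$. So $Z\to h_V$ is in $\WE$ if and only if $E(Z)\to[V]$ is in $\cW$. Since $E(X)/(V,[n],y)=E(X\times_Y(h_V\times\Delta_n))$, the lemma is an instance of (W3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMGLOBAL}]
Assume first that $\cS$ is small.

\emph{Step 1.} Let $Z\to h_V$ be a global equivalence. The functor $E(Z)\to\cS/V$ is a fibration with weakly contractible fibers $\Delta/Z(v)$. Such a fiber is coreflective in the comma category under $v$, which is therefore weakly contractible too. By Lemmas~\ref{LEMCONTR} and~\ref{LEMCOFINAL} and by (W2), $E(Z)\to[V]$ is in $\cW$. So $Z\to h_V$ is in $\WE$.

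\emph{Step 2.} Let $f:X\to Y$ be any global equivalence. Put $Y':=\Ex^\infty Y$ and
\[ P:=X\times_{Y'}(Y')^{\Delta_1}\times_{Y'}Y. \]
For every $Z\to Y$, the object $P\times_YZ$ is the homotopy fiber product of $X\to Y'\leftarrow Z$, because simplicial sets are right proper. So every base change of $P\to Y$ is a global equivalence. The same holds for $P\to X$. By Step~1 and Lemma~\ref{LEMFIBER}, both projections are in $\WE$. Constant paths give a section of $P\to X$ whose composite with $P\to Y$ is $f$. Hence $f\in\WE$.

\emph{Step 3.} The comma diagram of $\varepsilon:EN(D)\to D$ over $i$ is $EN(D/i)$, and $N(D/i)\to h_{S(i)}$ is a global equivalence. By Step~1 and (W3), $\varepsilon\in\cW$. Thus $w\in\cW$ if and only if $N(w)\in\WE$. With Step~2, this proves the theorem for small $\cS$.

In general, a global equivalence $w$ lies in $\Cat(\cS_0)$ for some small full subcategory $\cS_0$, and it is a global equivalence there. Apply the small case to the weak localizer $\cW\cap\Cat(\cS_0)$.
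\end{proof}

\section{The smallest weak localizer of a small site}

In this section $\cS$ is a small site and $\cW$ is a weak localizer. We use Theorem~\ref{THMGLOBAL} freely.

\begin{SATZ}\label{THMCECH}
If $\cW$ satisfies (C), then $\check\cV\subseteq\WE$ and $\check\cW\subseteq\cW$.
\end{SATZ}

\begin{LEMMA}\label{LEMTOP}
If $\cW$ satisfies (C), then $R\to h_U$ is in $\WE$ for every covering sieve $R$.
\end{LEMMA}

\begin{proof}
Call a sieve $R$ on $U$ \emph{good} if $g^*R\to h_V$ is in $\WE$ for all $g:V\to U$. The nerve of a cover diagram is globally equivalent, over $h_U$, to its sieve. These sieves are stable under pull-back, so they are good. It suffices to show that the good sieves form a topology.

Only local character needs proof. Let $R$ be good, and let $R'$ be a sieve such that $g^*R'$ is good for all $g\in R$. By Lemma~\ref{LEMFIBER}, both $R\cap R'\to R'$ and $R\cap R'\to R$ are in $\WE$. By 2-out-of-3, so is $R'\to h_U$. The hypotheses are stable under pull-back, so $R'$ is good.
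\end{proof}

\begin{LEMMA}\label{LEMCELL}
\begin{enumerate}
\item Let $A\to B$ be a monomorphism and $B\to h_V$ a global equivalence, and suppose that $A\to h_V$ is in $\WE$. Then every push-out $X\to X\amalg_AB$ is in $\WE$.
\item Let $(Z_\beta)_{\beta<\lambda}$, $\lambda>0$, be a chain over $h_U$ with all $Z_\beta\to h_U$ in $\WE$. Then $\colim Z_\beta\to h_U$ is in $\WE$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
1.\ Consider the morphisms $M\to M'\to M''$ between the Grothendieck constructions of the three spans
\[ EX\leftarrow EA\xrightarrow{\ \id\ }EA,\qquad EX\leftarrow EA\to EB,\qquad EX\leftarrow EA\to[V]. \]
We apply (W3) to $M\to M''$. Over an object $m$ of the left or middle part of $M''$, the comma diagram is $M/m$, and (W2) applies. Over the remaining object, the comma diagram is $EA\times[1]$. It contains $EA$ as a reflective subcategory, so its morphism to $[V]$ is in $\cW$. Hence $M\to M''$ is in $\cW$.

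By (\ref{eqtho}) and (\ref{eqcolim}), the morphisms $M'\to M''$, $M\to EX$ and $M'\to E(X\amalg_AB)$ are global equivalences. Now use 2-out-of-3.

2.\ The morphism $\int_\beta E(Z_\beta)\to(\lambda,U)$ is in $\cW$ by Lemma~\ref{LEMFORMAL}, 2. So is $(\lambda,U)\to[U]$. Conclude by (\ref{eqcolim}).
\end{proof}

Let $\cA$ be a set of morphisms with representable targets. We say that an injectively fibrant $F$ on $\cS/U$ {\bf has $\cA$-descent} if $F(v)\to\Map_{/h_U}(C,F)$ is a weak equivalence for all $C\to h_V$ in $\cA$ and all $v:V\to U$. The following proposition is the heart of the proof, and will be used twice.

\begin{PROP}\label{PROPKEY}
Let $\cV$ be $\check\cV$ or $\hat\cV$. Let $\cA\subseteq\cV\cap\WE$ be a small set of morphisms with representable targets that contains all covering sieves. Assume:
\begin{enumerate}
\item[(D)] For every $U$, an injectively fibrant $F$ on $\cS/U$ is sectionwise contractible if it has $\cA$-descent and $F\to\cdot$ is in the class $\cV$ of $\cS/U$.
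\end{enumerate}
Then $\cV\subseteq\WE$.
\end{PROP}

\begin{proof}
\emph{Step 1: the cells.} Factor each $C\to h_V$ in $\cA$ as a monomorphism $C\to B$ followed by a global equivalence. Consider the monomorphisms
\begin{equation}\label{eqcell}
A_n:=(C\times\Delta_n)\cup(B\times\partial\Delta_n)\longrightarrow B\times\Delta_n\qquad(n\geq0).
\end{equation}
They are in $\cV$ by (F1). We show by induction on $n$ that all their push-outs are in $\WE$. Adding the simplices of $\partial\Delta_n$ one at a time writes $C\times\Delta_n\to A_n$ as a finite composite of push-outs of the morphisms (\ref{eqcell}) of lower index. So it is in $\WE$. Since $C\times\Delta_n\to h_V$ is in $\WE$, so is $A_n\to h_V$. Lemma~\ref{LEMCELL}, 1.\ completes the induction.

Let $\Lambda$ consist of the morphisms (\ref{eqcell}) together with a set of generating trivial cofibrations for the injective structure. Every push-out of a member of $\Lambda$ is in $\WE$.

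\emph{Step 2: a morphism $f:X\to h_U$ in $\cV$ that has a section $s$ is in $\WE$.} By the small object argument, $s$ factors as
\[ h_U=Z_0\to Z_1\to\dots\to Z_\lambda=Z\xrightarrow{\ p\ }X. \]
Here each $Z_\beta\to Z_{\beta+1}$ is a push-out of a member of $\Lambda$, the chain is continuous at limit ordinals, and $p$ has the right lifting property with respect to $\Lambda$. View all $Z_\beta$ over $h_U$ by means of $fp$. By transfinite induction, each $Z_\beta\to h_U$ is in $\WE$: use Step~1 and 2-out-of-3 at successors, and Lemma~\ref{LEMCELL}, 2.\ at limits. So $fp\in\WE$.

Both $s$ and $h_U\to Z$ are in $\cV$, hence so is $p$. Moreover $p$ is an injective fibration, and in particular a sectionwise Kan fibration. Let $x\in X(U')_0$ be a vertex, and let $F:=Z\times_Xh_{U'}$, viewed on $\cS/U'$. By the lifting property of $p$, it is injectively fibrant and has $\cA$-descent. It is the homotopy fiber over $x$ of the restriction of $p$ to $\cS/U'$. So $F\to\cdot$ is in $\cV$ by (F4) and (F2). By (D), $F(\id_{U'})$ is contractible, and this is the fiber of $Z(U')\to X(U')$ over $x$. Thus $p$ is a global equivalence, and $f\in\WE$.

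\emph{Step 3: every $f:X\to h_U$ in $\cV$ is in $\WE$.} The image $R$ of $f$ is a covering sieve. For $v:V\to U$ in $R$, the projection $(X\times_{h_U}h_V)\times\Delta_n\to h_V$ is in $\cV$ by (F2), and it has a section. By Step~2 and Lemma~\ref{LEMFIBER}, $X\to R$ is in $\WE$. So is $R\to h_U$, by assumption.

\emph{Step 4.} Let $f:X\to Y$ be any morphism in $\cV$. Up to a global equivalence we may assume that $f$ is a sectionwise fibration. Then all projections $X\times_Y(h_V\times\Delta_n)\to h_V$ are in $\cV$ by (F2). Apply Step~3 and Lemma~\ref{LEMFIBER}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMCECH}]
Let $\cA$ be the set of covering sieves. It lies in $\WE$ by Lemma~\ref{LEMTOP}. An object $F$ as in (D) is local for the \v{C}ech localization on $\cS/U$. A \v{C}ech weak equivalence between local objects is a global equivalence, so (D) holds. Apply Proposition~\ref{PROPKEY} and Theorem~\ref{THMGLOBAL}.
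\end{proof}

\section{Atlases and hypercomplete stacks}\label{SECHYP}

\begin{LEMMA}\label{LEMATLAS}
On any site, every atlas $D\to[U]$ is in $\hat\cW$.
\end{LEMMA}

\begin{proof}
A map $\partial\Delta_n\to\Ex^\infty N(v\bs D)$ comes from a map $K\to N(v\bs D)$, where $K$ is an iterated subdivision of $\partial\Delta_n$. Locally on $V$, the finite graph underlying $K$ has a cone, and then the map extends to the join $\Delta_0*K$. So the given map is locally null-homotopic (for $n=0$: $v\bs D$ is locally non-empty). Apply (F3).
\end{proof}

\begin{PAR}\label{PARBASAL}
For a semi-simplicial set $K$, let $|K|$ be the simplicial set obtained by freely adding degeneracies. Let $\cK$ be a skeleton of the category of finite semi-simplicial sets $K$ with $|K|$ weakly contractible.

Let $H$ be a semi-simplicial presheaf on $\cS/U$. For finite $K$ put $H^K(v):=\Hom(K,H(v))$. We call $H$ a {\bf hypercover} if all matching maps $H_n\to H^{\partial\Delta_n}$, $n\geq0$, are locally surjective. Then $H^L\to H^K$ is locally surjective for every inclusion $K\subseteq L$ of finite semi-simplicial sets.

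Suppose that $\cS$ has a pretopology. Call a morphism of presheaves \emph{basal} if it is a small coproduct of morphisms $\coprod_ah_{V_a}\to h_V$ given by coverings. Call $H$ {\bf basal} if all its matching maps are basal. Attaching an $n$-simplex to $K$ replaces $H^K$ by $H^K\times_{H^{\partial\Delta_n}}H_n$. By induction, every $H^K$ is then a small coproduct of representables, and it is computed using only base changes of coverings. This is the reason for working without degeneracies. If the matching maps are given and basal only in degrees $<n$, the same holds for all $K$ of dimension $<n$.

We attach a diagram $D(H)\to[U]$ to a hypercover $H$ in two situations.
\begin{enumerate}
\item[(i)] If $\cS$ is small, the objects of $D(H)$ are the triples $(v:V\to U,\ K\in\cK,\ x\in H^K(v))$, with value $V$. A morphism $(v,K,x)\to(v',K',x')$ is a pair $g:v\to v'$, $k:K'\to K$ with $xk=g^*x'$.
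\item[(ii)] If $H$ is basal and $\cS$ has any size, we keep only the triples given by the representable summands of the $H^K$. This is a small category.
\end{enumerate}
For basal $H$ we always use (ii).
\end{PAR}

\begin{LEMMA}\label{LEMDH}
$D(H)\to[U]$ is an atlas, and $N(D(H))$ is connected to $|H|$ by global equivalences over $h_U$.
\end{LEMMA}

\begin{proof}
Restricting $x$ defines a functor
\[ v\bs D(H)\to(\cK/H(v))^\op, \]
which is natural in $v$. In case (ii) it is an isomorphism. In case (i) it is right adjoint to a full embedding. To prove that $D(H)$ is an atlas, it therefore suffices to find, locally, a cocone for each finite diagram in $\cK/H(v)$. Let $L\to H(v)$ be the colimit of such a diagram in semi-simplicial sets. Then $L$ is finite, and its cone $L*\Delta_0$ is isomorphic to an object of $\cK$. The map $L\to H(v)$ extends locally to $L*\Delta_0$, which gives the cocone.

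For the second assertion, let $\Delta_\inj/K$ denote the category of simplices of a semi-simplicial set $K$. The first vertex map $N((\Delta_\inj/K)^\op)\to|K|$ is a natural weak equivalence. The inclusion $\Delta_\inj/H(v)\to\cK/H(v)$ has the weakly contractible comma categories $\Delta_\inj/K$, $K\in\cK$. So it is a weak equivalence by Quillen's Theorem~A \cite{Qui73}. We obtain natural weak equivalences
\[ N(v\bs D(H))\to N((\cK/H(v))^\op)\leftarrow N((\Delta_\inj/H(v))^\op)\to|H(v)|.\qedhere \]
\end{proof}

\begin{SATZ}\label{THMHYP}
Let $\cS$ be a small site and $\cW$ a weak localizer. Then $\hat\cV\subseteq\WE$ and $\hat\cW\subseteq\cW$ in each of the following cases:
\begin{enumerate}
\item $\cW$ satisfies (H).
\item $\cS$ has a pretopology, and $\cW$ satisfies (C) and contains $D(H)\to[U]$ for all basal hypercovers $H$.
\end{enumerate}
\end{SATZ}

\begin{proof}
1.\ As in Step~4 of the proof of Proposition~\ref{PROPKEY}, it suffices to treat morphisms $X\to h_U$ in $\hat\cV$. We may assume that $X$ is sectionwise Kan. By (F3), its underlying semi-simplicial presheaf $H$ is a hypercover, and $|H|\to X$ is a global equivalence. By Lemma~\ref{LEMDH} and (H), $X\to h_U$ is in $\WE$.

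2.\ Up to isomorphism, the basal hypercovers form a small set. Let $\cA$ consist of the corresponding morphisms $|H|\to h_V$ and of all covering sieves. By Lemmas~\ref{LEMTOP}, \ref{LEMATLAS} and~\ref{LEMDH}, we have $\cA\subseteq\hat\cV\cap\WE$. It remains to check (D).

Let $F$ be as in (D), and let $\xi:\partial\Delta_n\to F(v)$ be given, where $v:V\to U$. Let $G$ be the simplicial presheaf on $\cS/V$ of extensions of $\xi$ to $\Delta_n$, that is, the fiber of $F^{\Delta_n}\to F^{\partial\Delta_n}$ over $\xi$. It is injectively fibrant and has $\cA$-descent. It also has the local extension property of (F3), because $F$ has it for all inclusions of finite simplicial sets.

We construct a basal hypercover $H$ of $V$ with a semi-simplicial map $H\to G$, degree by degree. Suppose both are given in degrees $<m$. Then $H^{\partial\Delta_m}$ is a small coproduct of representables $h_{V_b}$, and each summand carries a map $\partial\Delta_m\to G(V_b)$. Choose a covering of $V_b$ on whose members this map extends to $\Delta_m$. These coverings and extensions define $H_m$ and its map to $G$.

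Thus $\Map_{/h_V}(|H|,G)$ is non-empty. By descent, so is $G(\id_V)$. So every $\xi$ extends to $\Delta_n$, and $F(v)$ is contractible.
\end{proof}

\begin{KOR}\label{KORSMALL}
Let $\cS$ be a small site, and let $\cV$ be $\check\cV$ or $\hat\cV$. Then $N$ and $E$ are inverse equivalences between the categories with weak equivalences $(\Cat(\cS),N^{-1}\cV)$ and $(\sPre(\cS),\cV)$.

If $\cS$ has a pretopology, then $\check\cV$ is obtained by left Bousfield localization at the nerves of the cover diagrams. For $\hat\cV$ one adds the nerves of the morphisms $D(H)\to[U]$ with $H$ basal.
\end{KOR}

\begin{proof}
The morphism $\eta$ is a global equivalence. So is $\varepsilon$, by Theorem~\ref{THMGLOBAL} and Lemma~\ref{LEMBOUS}. This proves the first assertion. For the second, let $\mathcal{U}\subseteq\cV$ be the class of weak equivalences of the indicated localization. By Lemma~\ref{LEMBOUS}, Theorem~\ref{THMCECH} or Theorem~\ref{THMHYP}, 2.\ applies to $N^{-1}\mathcal{U}$. Using $\eta$, we get $\cV\subseteq E^{-1}N^{-1}\mathcal{U}=\mathcal{U}$.
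\end{proof}

\section{Big sites}

In this section $\cS$ is a locally small category of any size with a pretopology.

\begin{PAR}
A {\bf small subsite} $\sigma$ is a small full subcategory with a pretopology, such that its coverings are coverings of $\cS$ and their base changes in $\sigma$ are also base changes in $\cS$. Small subsites are ordered by inclusion of objects and of coverings.

Any small set of objects and coverings lies in a small subsite. Indeed, adjoining base changes in countably many rounds yields a small full subcategory $\sigma$ that contains the given coverings together with a base change of each of them along every morphism of $\sigma$. All coverings of $\cS$ having this property form a pretopology on $\sigma$. Consequently the small subsites form a $\kappa$-filtered poset $\Sigma$ with union $\cS$, where $\kappa$ is the inaccessible cardinal of $\mathbb{U}$.

We treat the \v{C}ech case and the hypercomplete case together. For $\sigma\in\Sigma$ or $\sigma=\cS$, let $\cW_\sigma$ be the class $\check\cW$, respectively $\hat\cW$, of $\sigma$. Let $\SH(\sigma)$ be the $\infty$-category of sheaves, respectively hypersheaves, of $\mathbb{V}$-small spaces on $\sigma$.
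\end{PAR}

\begin{SATZ}\label{THMBIG}
\begin{enumerate}
\item A morphism of $\Cat(\cS)$ is in $\cW_\cS$ if and only if it is in $\cW_\sigma$ for some small subsite $\sigma$ containing its source and target.
\item The nerve induces an equivalence of the $\infty$-category $\Cat(\cS)[\cW_\cS^{-1}]$ with the smallest full subcategory of $\SH(\cS)$ that contains the (hyper)sheafified representables and is closed under small colimits.
\end{enumerate}
\end{SATZ}

\begin{proof}
Let $\mathcal{G}_\sigma$ consist of the cover diagrams of $\sigma$ and, in the hypercomplete case, also of the $D(H)\to[U]$ for basal hypercovers $H$ in $\sigma$. Each of these involves only a small set of objects and coverings, and is constructed using only base changes of coverings. So, up to isomorphism, $\mathcal{G}_\sigma$ increases with $\sigma$, and $\mathcal{G}_\cS=\bigcup_{\sigma\in\Sigma}\mathcal{G}_\sigma$.

Apply Corollary~\ref{KORSMALL} in $\mathbb{V}$. It shows that a presheaf of spaces $F$ is in $\SH(\sigma)$ if and only if
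\[ F(U)\xrightarrow{\ \sim\ }\lim\nolimits_{i\in I^\op}F(S(i))\qquad\text{for all }(I,S)\to[U]\text{ in }\mathcal{G}_\sigma. \]
It follows that $\SH(\cS)=\lim_{\sigma\in\Sigma}\SH(\sigma)$, the limit being taken along the restriction functors.

The limits in the displayed condition are $\kappa$-small. Hence each $\SH(\sigma)$, including $\SH(\cS)$, is closed under $\kappa$-filtered colimits of presheaves, and is $\kappa$-compactly generated by the images of the representables \cite[5.5.7.3]{HTT}. The restriction functors preserve limits and $\kappa$-filtered colimits.

We now use two results of Lurie. First, such a limit is also a colimit, along the left adjoints, in the $\infty$-category $\mathrm{Pr}^L_\kappa$ of $\kappa$-compactly generated $\infty$-categories \cite[5.5.7.6--7]{HTT}. Second, for uncountable $\kappa$, passing to $\kappa$-compact objects takes $\kappa$-filtered colimits in $\mathrm{Pr}^L_\kappa$ to colimits of $\infty$-categories \cite[5.5.7.10--11]{HTT}. Thus
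\begin{equation}\label{eqcompact}
\SH(\cS)^\kappa\simeq\colim_{\sigma\in\Sigma}\SH(\sigma)^\kappa.
\end{equation}

For $D=(I,S)\in\Cat(\sigma)$, the image of $N(D)$ in $\SH(\sigma)$ corepresents $F\mapsto\lim_iF(S(i))$. So it is $\kappa$-compact, and it is compatible with the left adjoints of restriction, naturally in $D$. A morphism becomes invertible in a filtered colimit of $\infty$-categories if and only if it does so at some stage. This proves 1.

For small $\sigma$, localization at the small set $\mathcal{G}_\sigma$ can be carried out inside $\mathbb{U}$. The objects of $\SH(\sigma)$ with essentially small values are therefore closed under small colimits and retracts. They include the generators and are small colimits of them, so they are exactly the $\kappa$-compact objects. Corollary~\ref{KORSMALL} now gives
\[ \Cat(\sigma)[\cW_\sigma^{-1}]\simeq\SH(\sigma)^\kappa. \]
By 1., $(\Cat(\cS),\cW_\cS)$ is the filtered union of the $(\Cat(\sigma),\cW_\sigma)$. Localization commutes with filtered colimits, so (\ref{eqcompact}) yields $\Cat(\cS)[\cW_\cS^{-1}]\simeq\SH(\cS)^\kappa$. Finally, $\SH(\cS)^\kappa$ is the closure of the generators under small colimits and retracts, and retracts are sequential colimits. This proves 2.
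\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
By Lemma~\ref{LEMBOUS}, applied in $\mathbb{V}$ if $\cS$ is big, $\check\cW$ and $\hat\cW$ are weak localizers. The first satisfies (C), since the nerve of a cover diagram is globally equivalent to a covering sieve. The second satisfies (H) by Lemma~\ref{LEMATLAS}.

For small $\cS$, minimality is Theorem~\ref{THMCECH} and Theorem~\ref{THMHYP}, 1. Now let $\cS$ be big, and let $\cW$ be a weak localizer satisfying (C), respectively (H). Then $\cW$ contains $\mathcal{G}_\cS$; in the second case this uses that its members are atlases of $\cS$, by \ref{PARCOVER} and Lemma~\ref{LEMDH}. For each small subsite $\sigma$, the weak localizer $\cW\cap\Cat(\sigma)$ therefore contains $\mathcal{G}_\sigma$. By Theorem~\ref{THMCECH}, respectively Theorem~\ref{THMHYP}, 2., it contains $\cW_\sigma$. By Theorem~\ref{THMBIG}, 1., we conclude that $\cW_\cS\subseteq\cW$.
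\end{proof}

\section{Application: the smallest localizer}\label{SECCOMP}

\begin{PAR}
Let $\cS$ have finite limits, with final object $1$, and a pretopology. In our notation, a {\bf localizer} in the sense of \cite[Definition~3.6]{Hor21} is a class $\cW$ with the following properties.
\begin{enumerate}
\item[(L1)] It contains the identities and satisfies 2-out-of-3. It contains $p$ whenever $p$ has a section $s$ with $sp\in\cW$.
\item[(L2)] It satisfies (W2).
\item[(L3)] It contains a morphism $D\to D'$ over $(K,U)$ if each $U(k)$ has a covering $\{U_{k,a}\to U(k)\}$ such that the base changes of $D/k\to D'/k$ to all $U_{k,a}$ are in $\cW$.
\item[(L4)] It contains $(I,\alpha^*T)\to(J,T)$ if it contains $(j\bs I,1)\to[1]$ for all $j\in J$.
\end{enumerate}
\end{PAR}

\begin{proof}[Proof of Corollary~\ref{MAINKOR}]
Let $\cW$ satisfy (L1--L3). Then (W1) and (W2) hold. Axiom (W3) follows from (L2) and from (L3) with $D'=(K,U)$ and trivial coverings. Let $C\to[U]$ be the cover diagram of $\{U_a\to U\}$. Its base change to $U_a$ is a global equivalence, because all the categories $v\bs(C\times_UU_a)$ are cofiltered. This base change is in $\cW$ by Theorem~\ref{THMGLOBAL}, and (L3) gives (C). By Theorem~\ref{MAIN}, $\cW$ contains $\check\cW$, and it contains $\hat\cW$ if it contains the atlases.

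It remains to check that $N^{-1}\cV$ satisfies (L1--L4) for $\cV=\check\cV$ and $\cV=\hat\cV$. We work in $\mathbb{V}$. Axioms (L1) and (L2) are clear.

For (L3), the nerve commutes with base change. By Lemma~\ref{LEMBOUS} it is thus enough to show that a morphism $f$ over $h_U$ is in $\cV$ if its base changes to the members of a covering are. Let $R$ be the sieve generated by the covering. By (F2), $f\times_{h_U}h_V$ is in $\cV$ for all $V\to U$ in $R$. Hence so is the homotopy colimit $f\times_{h_U}R$ of these morphisms. Since $X\times_{h_U}R\to X$ is in $\cV$ for every $X$ over $h_U$, we get $f\in\cV$.

For (L4), the nerve of $(j\bs I,V)\to[V]$ is a base change of the nerve of $(j\bs I,1)\to[1]$. So it is in $\cV$ by (F2), and Lemma~\ref{LEMCOFINAL} applies.
\end{proof}

\end{document}
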